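\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nocompress]{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Exact Threshold in Blackburn's Conjecture\\ and the Size of Maximum Non-Overlapping Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n(q)$ denote the maximum size of a $q$-ary non-overlapping code of length $n$. Chee recently proved Blackburn's conjecture that, for fixed $n$ and large $q$, this maximum is attained by a product code $I^{n-1}J$. His proof yields no threshold. We show that for $n\ge5$ the least threshold is $(n-1)(\lfloor n/2\rfloor-1)$, and we determine all pairs $(n,q)$ for which the product codes are not optimal. Both results rest on an exact formula for $S_n(q)$ that holds whenever $q\ge n-1$. We then treat smaller alphabets. For all but finitely many pairs $(n,q)$, a maximum code is described by a string of $\lceil2\log_qn\rceil$ digits in base $q$. Moreover, $S_n(q)\sim(q-1)q^{n-1}/(en)$ as $n\to\infty$, uniformly in $q$.
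\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an alphabet of $q\ge2$ symbols and a length $n\ge2$. A set $C$ of words of length $n$ is a \emph{non-overlapping code} if a nonempty proper prefix of a word in $C$ never occurs as a suffix of a word in $C$, where the two words may coincide. We denote the greatest possible size of $C$ by $S_n(q)$. A code of this size is \emph{maximum}, and a code to which no word can be added is \emph{maximal}.

Two occurrences of codewords in a stream of symbols cannot share a position, so a receiver can recover word boundaries from any starting point. Gilbert~\cite{Gil60} and Levenshtein~\cite{Lev64} studied the codes for this reason. They reappeared as cross-bifix-free codes in frame synchronization~\cite{CKPW13} and as mutually uncorrelated codes in DNA storage~\cite{LY19}. In each setting $S_n(q)$ is the number of markers available.

\subsection{Prior Work}

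The basic upper bound is due to Levenshtein~\cite{Lev70}:
\begin{equation}\label{eq:lev}
S_n(q)\le c_nq^n,\qquad c_n=\frac1n\Bigl(1-\frac1n\Bigr)^{n-1}.
\end{equation}
Blackburn~\cite{Bla15} observed that if $I$ and $J$ partition the alphabet, then the words with $n-1$ symbols from $I$ followed by one from $J$ form a non-overlapping code $I^{n-1}J$. The largest of these \emph{Blackburn codes} has size
\[
B_n(q)=\max_{1\le s\le q-1}s^{n-1}(q-s).
\]
He proved that $S_n(q)=B_n(q)$ if $n\mid q$ or $n\le3$, and conjectured that equality holds for every $n$ once $q$ is large. Building on Fimmel et al.~\cite{FMPSS23}, Stanovnik, Mo\v{s}kon and Mraz~\cite{SMM24} expressed $S_n(q)$ as the value of an integer program. They proved equality for $n=4$ and solved a range of instances with $q\le6$ by computer.

Chee~\cite{Chee26} proved Blackburn's conjecture by writing this program in terms of generating functions. One step of his proof uses compactness, so it gives no bound on how large $q$ must be. He posed two problems: to find the least $q_0(n)$ such that $S_n(q)=B_n(q)$ for all $q\ge q_0(n)$, and to find all pairs with $S_n(q)>B_n(q)$.

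For fixed $q$ and $n\to\infty$, Blackburn~\cite{Bla26} showed that $\limsup nS_n(q)/q^n=(q-1)/(qe)$. The lower bound here is the construction of Gilbert and Levenshtein, which reaches this constant along a sparse sequence of lengths. Zakharov~\cite{Zak26} proved an asymptotically sharp analogue of~\eqref{eq:lev} for pairs of sets.

\subsection{Results}

We solve both of Chee's problems. Since $S_n(q)=B_n(q)$ for all $q$ when $n\le4$, we assume throughout that $n\ge5$.

\begin{theorem}\label{thm:threshold}
The least $q_0(n)$ such that $S_n(q)=B_n(q)$ for all $q\ge q_0(n)$ is
\[
q_0(n)=(n-1)\bigl(\lfloor n/2\rfloor-1\bigr).
\]
\end{theorem}

Below the threshold there is still an exact formula. Put
\begin{equation}\label{eq:F}
r=\Bigl\lceil\frac qn\Bigr\rceil,\qquad s=q-r,\qquad
F(t)=\sum_{j=0}^{\lfloor n/2\rfloor}\Bigl[q\binom{n-1-j}{j}-s\binom{n-j}{j}\Bigr]s^{n-1-2j}\,t^j.
\end{equation}

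\begin{theorem}\label{thm:formula}
If $q\ge n-1$, then
\[
S_n(q)=\max\bigl\{(r-1)(s+1)^{n-1},\,F(0),\,F(1),\dots,F(s)\bigr\}.
\]
\end{theorem}

The first two entries are sizes of Blackburn codes. Whether a later entry exceeds them is governed by the residue of $q$ modulo $n-1$.

\begin{theorem}\label{thm:class}
Write $q=k(n-1)+i$ with $0\le i\le n-2$.
\begin{enumerate}
\item[(i)] If $k(n-1)\le\binom i2$, then $S_n(q)>B_n(q)$. This includes all $q\le n-2$.
\item[(ii)] If $k(n-1)\ge\binom{i+1}2$, then $S_n(q)=B_n(q)$.
\item[(iii)] For each $k\ge1$, at most one $i$ satisfies neither condition. For that $i$, we have $S_n(q)>B_n(q)$ if and only if $F(t)>B_n(q)$ for some $t\in\{1,\dots,s\}$.
\end{enumerate}
\end{theorem}

So Blackburn codes are beaten when the residue exceeds about $\sqrt{2q}$. In particular the condition $q\ge n$ does not make them optimal: $S_6(9)=33872$, whereas $B_6(9)=33614$. For $n=7$ they are beaten exactly when $q\in\{2,3,4,5,10,11\}$.

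The formula extends to small alphabets. For a polynomial $L=\sum_{j\ge1}\ell_jz^j$, let
\begin{equation}\label{eq:N}
N(L)=-[z^n]\frac{1-qz}{1-L(z)},
\end{equation}
where $[z^n]$ extracts the coefficient of $z^n$. Thus $F(t)=N(sz+tz^2)$. Call $L$ a \emph{digit polynomial} if every $\ell_j$ lies in $\{0,\dots,q-1\}$ and $\ell_1\ge1$.

\begin{theorem}\label{thm:digits}
There is an absolute constant $n_0$ such that, if $n\ge n_0$ or $q\ge n-1$, then $S_n(q)$ is the maximum of $N(L)$ over the digit polynomials of degree at most $\lceil2\log_qn\rceil$.
\end{theorem}

There are fewer than $qn^2$ such polynomials, and each value $N(L)$ is given by a linear recurrence. The theorem covers all but finitely many pairs $(n,q)$. We do not compute $n_0$. The proof also shows that the upper limit in~\cite{Bla26} is a limit.

\begin{corollary}\label{cor:asym}
As $n\to\infty$, uniformly in $q\ge2$, we have
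\[
S_n(q)=\Bigl(\frac{q-1}{qe}+o(1)\Bigr)\frac{q^n}{n}.
\]
\end{corollary}

\subsection{Proof Strategy}

We work in the generating function framework of~\cite{Chee26}, which also appears in~\cite{Bla26}. A maximal code corresponds to a polynomial $L$, and its size is $N(L)$. If $L(1/\theta)=1$, the size is at most $(q-\theta)\theta^{n-1}$. Blackburn codes attain this value, but only for integers $\theta$. Terms of higher degree in $L$ allow $\theta$ to lie between two integers, at the price of a loss in size. The problem is to weigh the gain against the loss.

For $q\ge n-1$, we first bound the loss from below in terms of $\ell_1$, which determines $\ell_1$. We then compare $L$ with the quadratic polynomial having the same $\theta$. Passing to the quadratic gains more than is lost by rounding its leading coefficient to an integer, so the optimal $L$ is at most quadratic. The threshold follows by calculus.

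For $q\le n$ and large $n$, we adapt a multiplier argument of Blackburn~\cite{Bla26} to show that every optimal $L$ is close to an explicit rational function. Near this function, carrying in base $q$ never decreases $N(L)$, and rounding off a late digit increases it.

\section{Partition Codes and Their Generating Functions}\label{sec:gf}

This section recalls the framework and proves two lemmas used throughout.

\subsection{Notation and Terminology}

For a formal power series $A$, we write $A_{\le d}$ for its truncation at degree $d$, and $A\ge0$ if all its coefficients are nonnegative. The integers $r$ and $s$ are always those of~\eqref{eq:F}. Let
\[
f(\theta)=(q-\theta)\theta^{n-1},\qquad g(\theta)=(q-\theta)\theta^{n-2}.
\]
On $[0,\infty)$, the function $f$ increases up to the point $(n-1)q/n\in[s,s+1)$, where it equals $c_nq^n$, and decreases afterwards. Hence $B_n(q)=\max\{f(s),f(s+1)\}$. If $r\ge2$, then $q\ge(r-1)n+1$, so
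\begin{equation}\label{eq:sbig}
s\ge(r-1)(n-1)\ge\max\{n-1,\ r(n-1)/2\}.
\end{equation}

\subsection{Partition Codes}

Let $W_1$ be the alphabet. For $i=1,2,\dots$, split $W_i$ into disjoint parts $L_i$ and $R_i$, with $L_1$ and $R_1$ nonempty. For $i\ge2$, the set $W_i$ consists of the concatenations of a word in $L_j$ with a word in $R_{i-j}$, over all $1\le j<i$. We use the following facts.

\begin{proposition}[{\cite[Theorems~3 and~6, Proposition~7]{SMM24}}]\label{prop:smm}
For every choice of splits and every $i\ge2$, the set $W_i$ is a non-overlapping code of size $\sum_{j<i}|L_j||R_{i-j}|$. Every maximal non-overlapping code of length $n$ equals $W_n$ for some choice of splits.
\end{proposition}

\subsection{Generating Functions}

Given a polynomial $L=\sum_{i\ge1}\ell_iz^i$, define the power series $R=\sum_{i\ge1}r_iz^i$ by
\begin{equation}\label{eq:fact}
(1-L)(1-R)=1-qz.
\end{equation}
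Then $N(L)=r_n$. With $w_i=\ell_i+r_i$, equation~\eqref{eq:fact} says that
\begin{equation}\label{eq:rec}
w_1=q,\qquad w_i=\sum_{j=1}^{i-1}\ell_jr_{i-j}\quad(i\ge2).
\end{equation}
We call $L$ \emph{feasible} if $L\ge0$, $R\ge0$ and $\ell_1,r_1\ge1$, and \emph{integral} if its coefficients are integers. By~\eqref{eq:rec}, truncations of a feasible polynomial are feasible, and $N(L)\le w_n=N(L_{\le n-1})$. The splits can be chosen with any sizes $0\le\ell_i\le w_i$. So by Proposition~\ref{prop:smm}, $S_n(q)$ is the maximum of $N(L)$ over the integral feasible polynomials.

If $\ell_1,r_1\ge1$ and $0\le\ell_i\le\ell_1r_1$ for all $i\ge2$, then $L$ is feasible. Indeed, $w_2=\ell_1r_1$, and inductively $w_i\ge\ell_1r_{i-1}+r_1\ell_{i-1}\ge w_{i-1}$ for $i\ge3$. In particular, digit polynomials are feasible, and so is $sz+tz^2$ for real $t\in[0,rs]$.

\begin{definition}
Among the integral feasible polynomials with $N(L)=S_n(q)$, $\ell_1\ge r_1$, and $\ell_2=1$ if $q=2$, those of least degree are called \emph{optimal}.
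\end{definition}

Optimal polynomials exist and have degree less than $n$. To see this, note that exchanging $L_{\le n-1}$ and $R_{\le n-1}$ preserves $w_1,\dots,w_n$, and that $\ell_1=r_1=\ell_2+r_2=1$ when $q=2$.

The next lemma extends Chee's argument for skewed codes~\cite[Theorem~III.2]{Chee26}, which is the case $m=n-2$.

\begin{lemma}\label{lem:trunc}
Let $L$ be optimal and $1\le m\le n-2$. Then $\deg L<n-m$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell_1\ge mr_1$;
\item[(b)] $m<n/2$, and the coefficients of $(1-qz)/(1-L)^2$ up to degree $m$ are nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0=L_{\le n-m-1}$ and $H=L-L_0$. We claim that $G=(1-qz)/(1-L_0)^2$ has nonnegative coefficients up to degree $m$. In case (b) this holds because $L_0$ and $L$ agree up to degree $m$. In case (a), write
\[
G=\frac{1-qz}{(1-\ell_1z)^2}\Bigl(1+\frac{L_0-\ell_1z}{1-L_0}\Bigr)^2,
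\]
and note that the first factor has coefficients $\ell_1^{j-1}(\ell_1-jr_1)$. Since $H\ge0$ is divisible by $z^{n-m}$, the claim gives
\[
N(L_0)-N(L)=[z^n]\,G\sum_{j\ge1}\frac{H^j}{(1-L_0)^{j-1}}\ge0.
\]
If $q=2$, then $m\le n-3$ in both cases, so $L_0$ retains $\ell_2$. Minimality of the degree now forces $L=L_0$.
\end{proof}

The \emph{growth rate} of a feasible $L$ is the positive number $\theta$ with $L(1/\theta)=1$. Clearly $\theta\ge\ell_1$. We put
\[
p_i=\ell_i\theta^{-i},\qquad y_i=r_i\theta^{-i},\qquad\tau_j=\sum_{i>j}p_i,\qquad\varepsilon=\frac{q-\theta}{\theta},
\]
so that $\tau_0=1$ and $f(\theta)=\varepsilon\theta^n$.

\begin{lemma}\label{lem:root}
Let $L$ be feasible, $T=\sum_{j\ge0}\tau_jz^j$ and $Y=\sum_{i\ge1}y_iz^i$. Then $T(1-Y)=1-\varepsilon z/(1-z)$, that is,
\begin{equation}\label{eq:root}
y_m+\sum_{j=1}^{m-1}\tau_jy_{m-j}=\varepsilon+\tau_m\qquad(m\ge1).
\end{equation}
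In particular $\theta\le q$, and $N(L)\le f(\theta)$ if $\deg L\le n$.
\end{lemma}

\begin{proof}
We have $1-L(z/\theta)=(1-z)T$. Replace $z$ by $z/\theta$ in~\eqref{eq:fact} and divide by $1-z$. The last assertions follow from~\eqref{eq:root}, since $\tau_m=0$ for $m\ge\deg L$.
\end{proof}

\section{Alphabets of Size at Least $n-1$}\label{sec:large}

This section proves Theorem~\ref{thm:formula}.

\subsection{A Refinement of Levenshtein's Bound}

The bound $N(L)\le f(\theta)$ discards the sum in~\eqref{eq:root}, as in the proofs of~\eqref{eq:lev} in~\cite{Chee26,Bla26}. We show that this sum is at least an explicit multiple of $y_n$.

\begin{lemma}\label{lem:refine}
If $L$ is feasible, $\ell_1\ge r_1$ and $\deg L\le n-2$, then
\[
N(L)\le\frac{f(\theta)}{1+\min\{\kappa_1,\kappa_2\}},\qquad\text{where}\quad\kappa_1=\frac{\theta-\ell_1}{2\ell_1},\quad\kappa_2=\frac{\ell_1r_1}{q\theta}.
\]
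\end{lemma}

\begin{proof}
Put $a=p_1$ and $b=y_1$, so that $a\ge b$ and $a+b=q/\theta\ge1$. Let $e_m$ be the sum of $p_iy_k$ over $i+k=m$ with $3\le i,k\le n-2$. By~\eqref{eq:root} and~\eqref{eq:rec},
\[
\varepsilon\ge y_n+(1-a)y_{n-1}+e_{n+1}+e_{n+2},\qquad y_n=\sum_{j=1}^{n-2}p_jy_{n-j}.
\]
We split the last sum into two parts.

First take the terms with $j\in\{1,2,n-2\}$. We have $p_2+y_2=ab$ and $y_{n-1}\ge ay_{n-2}+bp_{n-2}$. So these terms sum to at most
\[
ay_{n-1}+ab(y_{n-2}+p_{n-2})\le2ay_{n-1}.
\]
Hence $(1-a)y_{n-1}$ is at least $(1-a)/(2a)=\kappa_1$ times their sum.

Now let $3\le j\le n-3$ and $k=n-j$. By~\eqref{eq:rec}, we have $ay_k\le y_{k+1}+p_{k+1}$ and $bp_j\le p_{j+1}+y_{j+1}$. The number $\delta=\max\{0,ay_k-y_{k+1}\}$ is at most $\min\{ay_k,p_{k+1}\}$. Therefore
\[
ab\,p_jy_k\le(y_{k+1}+\delta)bp_j\le b\,p_jy_{k+1}+a\,p_{j+1}y_k+p_{k+1}y_{j+1}.
\]
Summing over $j$, the right side contributes at most $(a+b)e_{n+1}+e_{n+2}\le(a+b)(e_{n+1}+e_{n+2})$. Hence $e_{n+1}+e_{n+2}$ is at least $ab/(a+b)=\kappa_2$ times the sum of these terms. Altogether $\varepsilon\ge(1+\min\{\kappa_1,\kappa_2\})y_n$.
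\end{proof}

\subsection{Quadratic Polynomials}

For $0\le x<1$, put
\begin{equation}\label{eq:par}
\theta=s+x,\qquad t=x\theta,\qquad\sigma=\frac x\theta<\frac1{s+1}.
\end{equation}
The polynomial $sz+tz^2$ has growth rate $\theta$, and $t$ ranges over $[0,s+1)$.

\begin{lemma}\label{lem:quad}
If $t\le rs$, then
\[
s\,g(\theta)\le F(t)\le\Bigl(s+\frac{x^2}\theta\Bigr)g(\theta)\qquad\text{and}\qquad F(t)\ge\frac{1-\sigma^4}{1+\sigma}f(\theta).
\]
\end{lemma}

\begin{proof}
Here~\eqref{eq:root} reads $y_m=\varepsilon-\sigma y_{m-1}$ for $m\ge2$. Thus
\[
y_n=(1-\sigma)\varepsilon+\sigma^2y_{n-2}=(1-\sigma+\sigma^2-\sigma^3)\varepsilon+\sigma^4y_{n-4}.
\]
Now use $0\le y_{n-2}\le\varepsilon$ and $y_{n-4}\ge0$, and multiply by $\theta^n$.
\end{proof}

For $r\ge2$, let $F^*=\max\{F(0),\dots,F(s+1)\}$. Since $s+1\le rs$, we have $F^*\le S_n(q)$. The next lemma bounds the cost of rounding $t$.

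\begin{lemma}\label{lem:round}
Let $r\ge2$, let $\phi$ be the fractional part of $t$, and let $c=1-2\sigma-3\sigma^3$. Then
\[
F(t)\le F^*+\phi(1-\phi)\,c\,\frac{f(\theta)}{\theta^2}\le F^*+\frac{f(\theta)}{4\theta^2}.
\]
\end{lemma}

\begin{proof}
Let $\theta_+$ be the growth rate at $t_+=\lfloor t\rfloor+1$. For $t'\in[t_+-1,t_+]$, the polynomial $L=sz+t'z^2$ is feasible, and $[z^m](1-L)^{-1}\le\theta_+^m$. Differentiating~\eqref{eq:N} twice gives
\[
-\tfrac12F''(t')=[z^{n-4}]\frac{1-R}{(1-L)^2}\le[z^{n-4}]\frac1{(1-L)^2}\le(n-3)\theta_+^{n-4}.
\]
From $1\ge t_+-t=(\theta_+-\theta)(\theta_++\theta-s)$ we get $\theta_+/\theta\le1+s^{-2}$. Since $n-1\le s$ by~\eqref{eq:sbig},
\[
(n-3)\Bigl(\frac{\theta_+}\theta\Bigr)^{n-4}\le\frac{s-2}{1-(s-3)/s^2}=s-1-\frac{4s-3}{s^2-s+3}\le s-1-\frac3{(s+1)^2}.
\]
The last expression is at most $s-x-3x\sigma^2=c\theta$, and $q-\theta>1$. Hence $-F''(t')/2\le cf(\theta)/\theta^2$. The lemma follows from the error bound for linear interpolation between $t_+-1$ and $t_+$.
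\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

All entries in Theorem~\ref{thm:formula} are at most $S_n(q)$, and the first two are $f(s+1)$ and $f(s)$. So it suffices to prove the following.

\begin{proposition}\label{prop:main}
Suppose that $q\ge n-1$ and $S_n(q)>B_n(q)$. Then $q<r(n-1)$, and every optimal polynomial has the form $sz+tz^2$ with $1\le t\le s$.
\end{proposition}

\begin{proof}
Let $L$ be optimal, with growth rate $\theta$. Since $f(\theta)\ge N(L)>\max\{f(s),f(s+1)\}$, we have $\theta=s+x$ with $0<x<1$. In particular $\ell_1\le s$. Define $t$ and $\sigma$ by~\eqref{eq:par}. Lemma~\ref{lem:trunc}(a) with $m=1$ gives $\deg L\le n-2$, so Lemma~\ref{lem:refine} applies.

\emph{Step 1: $\ell_1=s$.} Suppose that $\ell_1\le s-1$. Then $r_1\ge r+1$ and $\ell_1\ge q/2$, so
\[
\kappa_1\ge\frac{1+x}{2(s-1)},\qquad\kappa_2\ge\frac{r+1}{2\theta}.
\]
If $r=1$, then $s\ge n-2\ge3$, so $\kappa_1\ge x/s$ and $\kappa_2\ge3/(4s)$. On the other hand,
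\[
\frac{f(\theta)}{f(s)}\le(1-x)\Bigl(1+\frac xs\Bigr)^{s+1}\le(1-x)e^x\Bigl(1+\frac xs\Bigr)\le1+\frac{\min\{x,e/4\}}s,
\]
because $(1-x)e^x\le1$ and $x(1-x)e^x\le e/4<3/4$. Lemma~\ref{lem:refine} gives $N(L)\le f(s)$, a contradiction.

If $r\ge2$, then $\theta>4$. We have $\theta\kappa_2\ge3/2>x+1/\theta$, and
\[
\theta\kappa_1\ge\frac{1+x}2+\frac{(1+x)^2}{2(s-1)}\ge x+\frac{1-x+(1+x)^2}{2(s-1)}>x+\frac1\theta.
\]
So $\min\{\kappa_1,\kappa_2\}\ge\sigma+\theta^{-2}$. By Lemmas~\ref{lem:refine}, \ref{lem:quad} and~\ref{lem:round}, and since $\sigma^4\le\theta^{-2}/16$,
\[
\frac{N(L)}{f(\theta)}\le\frac1{1+\sigma+\theta^{-2}}<\frac1{1+\sigma}-\frac1{3\theta^2}\le\frac{1-\sigma^4}{1+\sigma}-\frac1{4\theta^2}\le\frac{F^*}{f(\theta)}.
\]
This contradicts $F^*\le S_n(q)$.

\emph{Step 2: $q<r(n-1)$ and $\deg L\le n/2$.} If $q\ge r(n-1)$, then $\ell_1\ge(n-2)r_1$, so $L=sz$ by Lemma~\ref{lem:trunc}(a). This contradicts $\theta>s$. Hence $q<r(n-1)$, and so $r\ge2$. By~\eqref{eq:sbig}, Lemma~\ref{lem:trunc}(a) applies with $m=\lfloor(n-1)/2\rfloor$. Thus $d=\deg L$ satisfies $2d\le n\le s+1$.

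\emph{Step 3: $d\le2$.} Suppose that $d\ge3$. Then $s\ge5$, $\tau_1=\sigma<1/6$ and $\sigma<\varepsilon$. Also $\tau_2=h/\theta^2$, where $h=t-\ell_2>0$. Apply Lemma~\ref{lem:root} to $L$ and to $sz+tz^2$. These have the same $\theta$ and $\varepsilon$, so the series $Y^*$ of the latter satisfies $(1+\sigma z)(1-Y^*)=T(1-Y)$. Therefore
\begin{equation}\label{eq:compare}
F(t)-N(L)=\theta^n\sum_{j=2}^{d-1}\tau_jZ_{n-j},\qquad\text{where}\quad\sum_{m\ge0}Z_mz^m=\frac{Y-1}{1+\sigma z}.
\end{equation}

By~\eqref{eq:root}, we have $0\le y_m\le\varepsilon+\tau_m\le2\varepsilon$. Since $Z_1=\varepsilon+2\sigma$ and $Z_m=y_m-\sigma Z_{m-1}$, induction gives $-3\sigma\varepsilon\le Z_m\le3\varepsilon$ for $m\ge1$. Now let $m\ge d+1$. Then $y_{m-1}\le\varepsilon$, so
\[
Z_m=y_m-\sigma y_{m-1}+\sigma^2Z_{m-2}\ge y_m-(\sigma+3\sigma^3)\varepsilon.
\]
Moreover $y_m\ge\varepsilon-\sum_{j=1}^{d-1}\tau_j(\varepsilon+\tau_{m-j})$. Here $\sum_{j=1}^{d-1}\tau_j\le\sigma+(d-2)\tau_2$. The product $\tau_j\tau_{m-j}$ vanishes unless $m-d+1\le j\le d-1$, and then it is at most $\tau_2\varepsilon$. With $c$ as in Lemma~\ref{lem:round}, we obtain
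\[
Z_m\ge\varepsilon\Bigl(c-\bigl(d-2+\max\{0,2d-1-m\}\bigr)\tau_2\Bigr)\qquad(m\ge d+1).
\]
The multiplier of $\tau_2$ is at most $2d-4\le s-3$, and $c-(s-3)\sigma\ge2\sigma-3\sigma^3>0$. So every term in~\eqref{eq:compare} is nonnegative. For $m=n-2\ge2d-2$, the multiplier is at most $d-1$. Keeping only the term $j=2$ gives
\[
F(t)-N(L)\ge h\bigl(c-(d-1)\tau_2\bigr)\frac{f(\theta)}{\theta^2}.
\]

We claim that $h(c-(d-1)\tau_2)>\phi(1-\phi)c$. If $h<1$, then $\phi=h$, and the claim follows from $(d-1)/\theta^2<1/10<c$. If $h\ge1$, it follows from
\[
c-(d-1)\tau_2\ge1-\frac{s+3}2\,\sigma-3\sigma^3\ge\frac13-\frac1{72}>\frac14.
\]
Lemma~\ref{lem:round} now gives $N(L)<F^*$, a contradiction. Hence $d\le2$, and $\ell_2=t$ is an integer with $0<t<s+1$.
\end{proof}

\section{The Threshold in Blackburn's Conjecture}\label{sec:threshold}

This section proves Theorems~\ref{thm:class} and~\ref{thm:threshold}. Put $M=n-1$, and write $q=kM+i$ with $0\le i<M$.

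\subsection{Comparison with Blackburn Codes}

If $i\le k$, then $r\le k$ and $q\ge rM$, so $S_n(q)=B_n(q)$ by Proposition~\ref{prop:main}. In the rest of this subsection let $i>k\ge1$. Then $r=k+1$, and we put $\bar s=s+1=k(M-1)+i$ and $\xi=i/M$. The maximum of $g$ is attained at $\theta^*=\bar s-\xi$. Integrating the derivative of $\log g(\bar s-v)$ gives
\begin{equation}\label{eq:Gamma}
\Gamma:=\log\frac{g(\theta^*)}{g(\bar s)}=\int_0^\xi\frac{i-Mv}{(k+v)(\bar s-v)}\,dv.
\end{equation}
The weight $i-Mv$ on $[0,\xi]$ has total mass $i^2/(2M)$, and the mean of $v$ under it is $\xi/3$.

\begin{lemma}\label{lem:Gamma}
Let $i>k\ge1$.
\begin{enumerate}
\item[(a)] If $\Gamma\le1/(s+2)$, then $S_n(q)=B_n(q)$.
\item[(b)] If $s\ge6$ and $\Gamma>1/(s+1/6)$, then $S_n(q)>B_n(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:quad}, $F(t)\le(s+1/\bar s)g(\theta^*)$ for $0\le t\le s$. The inequality $\log(A/B)\ge2(A-B)/(A+B)$ for $A\ge B>0$ gives
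\[
\log\frac{\bar s}{s+1/\bar s}\ge\frac{2(\bar s-1)}{2\bar s^2-\bar s+1}\ge\frac1{\bar s+1}\ge\Gamma.
\]
So $F(t)\le\bar s\,g(\bar s)=f(s+1)$, and Theorem~\ref{thm:formula} applies.

(b) Lemmas~\ref{lem:quad} and~\ref{lem:round} at $\theta=\theta^*$ give $F^*\ge(s-1/(4s))g(\theta^*)$. For $s\ge6$,
\[
\log\frac{\bar s}{s-1/(4s)}\le\frac1s-\frac1{2s^2}+\frac1{3s^3}+\frac1{4s^2-1}\le\frac1s-\frac1{6s^2}\le\frac1{s+1/6}.
\]
Hence $F^*>f(s+1)$. For $t=1$ we have $0<x<1/s\le1/M\le\theta^*-s$. So $F(1)\ge s\,g(s+x)>s\,g(s)=f(s)$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

\begin{proof}[Proof of (i)]
First let $k=0$, so that $s=q-1\le n-3$ and $B_n(q)=s^{n-1}$. Take $t=1$, so that $x(s+x)=1$. By Lemma~\ref{lem:quad} and the binomial theorem,
\begin{align*}
\frac{F(1)}{s^{n-1}}&\ge(1-x)\Bigl(1+\frac xs\Bigr)^{n-2}\ge(1-x)\Bigl(1+\frac{s+1}sx+\frac{s+1}{2s}x^2\Bigr)\\
&=1+\frac{x(s-1)(1-x)}{2s(s+x)}.
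\end{align*}
If $s\ge2$, this exceeds $1$. If $s=1$, the second inequality is strict because $n\ge5$.

Now let $k\ge1$ and $X=2kM\le i^2-i$. Since $M>i$, we have $k<i/2$ and $i\ge4$. If $i=4$, then $(n,q)$ is $(6,9)$ or $(7,10)$. In these cases $F(2)=33872>33614=B_6(9)$ and $F(3)=536750>531441=B_7(10)$, respectively.

If $i\ge5$, then $s\ge M\ge6$. Jensen's inequality in~\eqref{eq:Gamma} gives
\[
\Gamma\ge\frac{i^2}{2M(k+\xi/3)\bar s}=\frac{i^2}{(X+2i/3)\bar s}.
\]
By Lemma~\ref{lem:Gamma}(b), it suffices to show that $(i^2-2i/3-X)\bar s>5i^2/6$. We have $\bar s>(X+i)/2$. The function $(i^2-2i/3-X)(X+i)/2$ is concave in $X$. Its values at $X=0$ and $X=i^2-i$ are $i^2(i-2/3)/2$ and $i^3/6$, and both are at least $5i^2/6$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
In (ii) we have $k\ge1$, and we may assume that $i>k$. Since $(k+v)(\bar s-v)\ge k\bar s$ on $[0,1]$ and $i\le\bar s$,
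\[
\Gamma\le\frac{i^2}{2kM\bar s}\le\frac i{(i+1)\bar s}\le\frac1{\bar s+1}.
\]
So Lemma~\ref{lem:Gamma}(a) applies. For (iii), at most one $i$ satisfies $\binom i2<kM<\binom{i+1}2$, and the criterion is Theorem~\ref{thm:formula}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{proof}
For $q=M(\lfloor n/2\rfloor-1)-1$, we have $i=n-2$ and $kM\le(n-4)(n-1)/2\le\binom{n-2}2$. So $S_n(q)>B_n(q)$ by Theorem~\ref{thm:class}(i).

Now let $k\ge\lfloor n/2\rfloor-1$. If $k\ge(n-2)/2$, then $kM\ge\binom{n-1}2$, and Theorem~\ref{thm:class}(ii) applies for every $i$. Otherwise $n$ is odd and $k=(n-3)/2$. Then $kM\ge\binom{n-2}2$, so it applies for $i\le n-3$.

The remaining case has $i=n-2$ odd, $k=(i-1)/2$ and $\bar s=i(i+1)/2$. For $0\le v\le\xi$, we have $(k+v)(\bar s-v)\ge k\bar s(1+2v/i)$. Also $1/(1+2v/i)\le1-(2v/i)/(1+2/M)$. Inserting these in~\eqref{eq:Gamma} gives
\[
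\Gamma\le\frac{i^2}{(i^2-1)\bar s}\Bigl(1-\frac2{3(i+3)}\Bigr).
\]
For $i\ge7$,
\[
1-\frac2{3(i+3)}\le1-\frac3{i^2}\le\frac{i^2-1}{i^2}\cdot\frac{\bar s}{\bar s+1},
\]
so Lemma~\ref{lem:Gamma}(a) applies. For $i=3$ and $i=5$, the pairs $(n,q)$ are $(5,7)$ and $(7,17)$. For $t\ge0$ we have, respectively,
\begin{align*}
F(t)&=1250+25t-8t^2<6^4,\\
F(t)&=3\cdot14^6+38416t-7448t^2-39t^3<3\cdot14^6+50000<2\cdot15^6.
\end{align*}
In both cases the right side is $f(s+1)$, so Theorem~\ref{thm:formula} completes the proof.
\end{proof}

\section{Small Alphabets}\label{sec:small}

This section proves Theorem~\ref{thm:digits} and Corollary~\ref{cor:asym}. Until the final paragraph we assume that $2\le q\le n$ and that $n$ is large. All asymptotic notation refers to $n\to\infty$ and is uniform in $q$. Put $\lambda=1-1/q$.

We replace $z$ by $z/q$ and keep the same letters. So from now on $\ell_i$, $r_i$ and $w_i$ denote the former coefficients divided by $q^i$, and $(1-L)(1-R)=1-z$. Let
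\[
U=\sum_ju_jz^j=\frac1{1-L}=\frac{1-R}{1-z},\qquad V=\sum_jv_jz^j=\frac1{1-R}=\frac{1-L}{1-z}.
\]
For feasible $L$, the sequences $u_j=1-\sum_{i\le j}r_i$ and $v_j=1-\sum_{i\le j}\ell_i$ are nonnegative and nonincreasing. Expanding the geometric series shows that $u_{i+j}\ge u_iu_j$ and $v_j\ge r_1^j\ge q^{-j}$. The size divided by $q^n$ is $r_n=\nu(V)$, where we define $\nu(V)=-[z^n]V^{-1}$ for every series $V$ with constant term $1$.

\subsection{Digit Polynomials}

On power series modulo $z^{n+1}$ we use the norm
\[
\Bigl\|\sum a_mz^m\Bigr\|=\sum_{m\le n}|a_m|+\max_{m\le n}m|a_m|.
\]
It is submultiplicative, as one sees by writing $m=j+(m-j)$ in the coefficient of a product. For $0\le\alpha=O(1/n)$, put $\omega=\lambda\alpha$, $\psi=1-\omega$ and
\[
\overline V_\alpha=\frac\alpha{1-z}+\frac{1-\alpha}{1-z/q}=\frac{1-\psi z}{(1-z)(1-z/q)}.
\]
We call a series $V$ with constant term $1$ \emph{$\alpha$-regular} if $\|V-\overline V_\alpha\|=o(1)$. This property is unaffected if $\alpha$ changes by $o(1/n)$.

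\begin{lemma}\label{lem:asym}
Let $V_1,V_2,V_3$ be $\alpha$-regular, and write $x=\omega m$. Then, uniformly in $m$,
\begin{align}
\nu(V_1)&=\lambda\omega e^{-\omega n}+o(1/n),\label{eq:a1}\\
[z^m](V_1V_2)^{-1}&=-\lambda^2\omega(2-x)e^{-x}+o(1/n)&&(n/2\le m\le n),\label{eq:a2}\\
[z^m](1-z)^{-1}(V_1V_2)^{-1}&=\lambda^2(1-x)e^{-x}+o(1)&&(2\le m\le n),\label{eq:a3}\\
[z^m](1-z)^{-2}(V_1V_2V_3)^{-1}&=\lambda^3m(1-x/2)e^{-x}+o(n)&&(0\le m\le n).\label{eq:a4}
\end{align}
\end{lemma}

\begin{proof}
We have $\overline V_\alpha^{\,-1}=(1-z/q)Q$, where $Q=1-\omega z/(1-\psi z)$ has norm $O(1)$. By the geometric series, $\|V_i^{-1}-\overline V_\alpha^{\,-1}\|=o(1)$. So, within the stated errors, we may replace each $V_i$ by $\overline V_\alpha$. For $m\ge1$,
\begin{align*}
[z^m]Q&=-\omega\psi^{m-1},&[z^m]Q^2&=-\omega\psi^{m-2}\bigl(2\psi-(m-1)\omega\bigr),\\
[z^m]\frac{Q^2}{1-z}&=\psi^{m-1}(\psi-m\omega),&[z^m]\frac{Q^3}{(1-z)^2}&=(m+1)\psi^{m-1}(\psi-m\omega/2),
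\end{align*}
and the second line also holds for $m=0$. Finally, $\psi^m=e^{-x}+o(1)$, and each factor $1-z/q$ multiplies the main term by $\lambda$.
\end{proof}

Let $0<\alpha=O(1/n)$, and suppose that $q^d\alpha$ is an integer. The base-$q$ digits of $1-\alpha$ define a digit polynomial of degree at most $d$. Its series $V$ is
\[
V_\alpha=\sum_{j\ge0}\lceil\alpha q^j\rceil q^{-j}z^j.
\]
The $j$th coefficients of $V_\alpha$ and $\overline V_\alpha$ differ by at most $\min\{\alpha,q^{-j}\}$, so $V_\alpha$ is $\alpha$-regular. Let $D=\lceil2\log_qn\rceil$, and take $\alpha$ to be $1/(\lambda n)$ rounded up to a multiple of $q^{-D}$. Then~\eqref{eq:a1} gives
\begin{equation}\label{eq:lower}
\frac{S_n(q)}{q^n}\ge\frac{\lambda-o(1)}{en}.
\end{equation}

\subsection{Stability of Optimal Polynomials}

Fix an optimal $L$. Our aim is to show that its series $V$ is regular. For $d\ge1$, let
\[
P_d=(1-L_{\le d})(1-R_{\le d})-(1-z).
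\]
By~\eqref{eq:rec}, $P_d$ consists of the terms of $L_{\le d}R_{\le d}$ of degree greater than $d$. The following lemma is due to Blackburn~\cite[Section~3]{Bla26}, who uses part (b) with $\Omega=(1-z/q)/(1-z)$. We include the short proof.

\begin{lemma}\label{lem:bla}
(a) We have $w_{d+1}\le P_d(1)=u_dv_d\le c_{d+1}\le1/(d+1)$.

(b) Let $d<n$, and let $\Omega\ge0$ have constant term $1$. If $\Omega(1-L)\ge0$ and $\Omega(1-R)\ge0$, then $r_n\le[z^n]\Omega P_d$.
\end{lemma}

\begin{proof}
(a) We have $w_{d+1}=[z^{d+1}]P_d$. If $\rho>0$ and $L_{\le d}(\rho)=1$, then $P_d(\rho)=\rho-1$. So $\rho\ge1$, and $P_d(1)\le(\rho-1)\rho^{-d-1}\le c_{d+1}$.

(b) With $L_+=L-L_{\le d}$ and $R_+=R-R_{\le d}$, we have $P_d=L_+(1-R)+R_+(1-L)+L_+R_+$. After multiplication by $\Omega$, all three terms are nonnegative, and the second contains $r_nz^n$.
\end{proof}

\begin{lemma}\label{lem:flux}
If $2\le K\le n/5$ and $0\le j\le K$, then $[z^{n-j}]P_{n-2K}\le5\min\{u_{K-1},v_{K-1}\}/n$.
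\end{lemma}

\begin{proof}
Put $m=n-j$ and $h=\lfloor m/2\rfloor$. The coefficient is a sum of terms $\ell_ir_{m-i}$ with $i\ge K$ and $m-i\ge K$. If $i\le h$, then $r_{m-i}\le2/m$ by Lemma~\ref{lem:bla}(a), so these terms sum to at most $2v_{K-1}/m$. If $i>h$, we use $r_{m-i}\le u_{m-1-i}v_{K-1}$ together with
\[
\sum_{h<i\le m-1}\ell_iu_{m-1-i}=u_{m-1}-\sum_{i\le h}\ell_iu_{m-1-i}\le u_{m-1}v_h\le u_hv_h\le\frac2m.
\]
The total is at most $4v_{K-1}/m\le5v_{K-1}/n$. The same argument applies with $L$ and $R$ exchanged.
\end{proof}

\begin{lemma}\label{lem:start}
Let $\gamma=1/400$ and $K=\lceil\gamma n/4\rceil$. Then $u_K\ge\lambda-\gamma$ and $\deg L<n-K$.
\end{lemma}

\begin{proof}
Let $\Omega=\sum_j\max\{u_j,\lambda-\gamma\}z^j$. Then $(1-z)\Omega=1-R^\flat$, where the coefficients of $R^\flat$ satisfy $0\le r^\flat_j\le r_j$. Hence $\Omega(1-L)=1+(R-R^\flat)V\ge0$. We claim that also
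\begin{equation}\label{eq:adm}
\Omega(1-R)=(1-R^\flat)U\ge0.
\end{equation}
If $u_1<\lambda-\gamma$, then $R^\flat$ is linear, and the claim follows from $u_m\ge\ell_1u_{m-1}\ge r_1u_{m-1}$.

Otherwise $r_1\le1/q+\gamma$ and $\sum_{j\ge2}r^\flat_j\le\gamma$. The coefficient of $z$ in~\eqref{eq:adm} is $\ell_1-r_1\ge0$. For $m\ge2$ we have $u_m-r_1u_{m-1}\ge u_m/4$. For $q\ge3$ this holds because $r_1/\ell_1\le3/4$, and for $q=2$ it holds because $\ell_1=r_1$ and $\ell_2=1/4$. If $r^\flat_j\ne0$, then $u_j\ge\ell_1u_{j-1}\ge(\lambda-\gamma)/2\ge1/5$, and so $u_{m-j}\le5u_m$. Thus $\sum_{j=2}^mr^\flat_ju_{m-j}\le5\gamma u_m\le u_m/4$, which proves~\eqref{eq:adm}.

Suppose that $u_k<\lambda-\gamma$ for some $k\le K$, and take the least such $k$. Put $\pi_j=[z^{n-j}]P_{n-2K}$. Since $u_1\le\lambda$, Lemma~\ref{lem:bla} gives
\begin{equation}\label{eq:mult}
r_n\le(\lambda-\gamma)c_{n-2K+1}+\pi_0+\gamma\sum_{j=1}^{k-1}\pi_j.
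\end{equation}
By Lemmas~\ref{lem:bla}(a) and~\ref{lem:flux}, $n\pi_j\le5K^{-1/2}$ for $j\le K$. So $n\pi_0=o(1)$, and $n\sum_{j<k}\pi_j=o(1)$ if $k\le K^{1/4}$.

If $k>K^{1/4}$, take the coefficient of $z^{k-1}$ in $UV=1/(1-z)$. This gives $\sum_{j<k}v_j\le1/(\lambda-\gamma)\le1/\lambda+5\gamma$. The terms with $j<\lfloor k/2\rfloor$ already sum to at least $1/\lambda-o(1)$, since $v_j\ge q^{-j}$. Hence $kv_{K-1}\le10\gamma+o(1)$, and Lemma~\ref{lem:flux} gives $n\sum_{j<k}\pi_j\le50\gamma+o(1)$.

In both cases~\eqref{eq:mult} yields
\[
nr_n\le\frac{\lambda-\gamma}{e(1-\gamma/2)}+50\gamma^2+o(1)\le\frac\lambda e-\frac\gamma{2e}+50\gamma^2+o(1).
\]
Since $50\gamma<1/(2e)$, this contradicts~\eqref{eq:lower}. So $u_K\ge\lambda-\gamma$.

It follows that $R^\flat$ and $R$ agree up to degree $K$. By~\eqref{eq:adm}, the series $(1-z)/(1-L)^2=(1-R)U$ has nonnegative coefficients up to degree $K$. Lemma~\ref{lem:trunc}(b) gives $\deg L<n-K$.
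\end{proof}

\begin{proposition}\label{prop:stable}
Let $\alpha=1-L(1)$. Then $0\le\alpha=O(1/n)$, and $V$ is $\alpha$-regular.
\end{proposition}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:start}. That lemma and Lemma~\ref{lem:bla}(a) give $v_m\le3/m$ for $1\le m\le K$. Hence $v_m=O(1/n)$ for all $m\ge K/3$, and in particular $\alpha=v_n=O(1/n)$.

We first show that $r_{n-j}$ is nearly as large as $r_n$. Let $d=n-K$, and now put $\pi_i=[z^{n-i}]P_d$. Since $L_{\le d}=L$, we have $R-R_{\le d}=P_dU$. For $i\le K/2$, the coefficient $\pi_i$ is a sum of terms $\ell_ar_b$ with $a,b\ge K/2$. Here $r_b\le2/K$, and the $\ell_a$ sum to $O(1/n)$, so $\pi_i=O(1/n^2)$. For $j\le K/2$, it follows from this and~\eqref{eq:lower} that
\[
r_{n-j}=\sum_{i\ge j}\pi_iu_{i-j}\ge\sum_{i\ge j}\pi_iu_i\ge r_n-\sum_{i<j}\pi_i\ge r_n\Bigl(1-\frac{Cj}n\Bigr)
\]
for an absolute constant $C$.

Put $A_j=v_j-\alpha=\sum_{i>j}\ell_i$. Multiply~\eqref{eq:root} at $m=n$ by $(\theta/q)^n$. In the present normalization this gives
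\[
\sum_{j=0}^{n-1}r_{n-j}\sum_{i>j}\ell_i\Bigl(\frac q\theta\Bigr)^{i-j}=\frac{f(\theta)}{q^n}\le c_n.
\]
Since $\theta\le q$, the inner sum is at least $A_j$. With $j_1=\lfloor\min\{K/2,n/(2C)\}\rfloor$, we deduce that
\[
\sum_{j\le j_1}A_j\Bigl(1-\frac{Cj}n\Bigr)\le\frac{c_n}{r_n}\le\frac1\lambda+o(1).
\]
Let $j_0=\lceil\log_2n\rceil$. Since $0\le A_j\le1$, the last inequality implies
\[
\sum_{j\le j_0}A_j+\frac12\sum_{j_0<j\le j_1}A_j\le\frac1\lambda+o(1).
\]
But $A_j\ge q^{-j}-\alpha$, and $\sum_{j\le j_0}(q^{-j}-\alpha)=1/\lambda-o(1)$. Hence $\sum_{j\le j_0}|A_j-q^{-j}|=o(1)$ and $\sum_{j_0<j\le j_1}A_j=o(1)$. As $A_j$ is nonincreasing, $A_{j_1}=o(1/n)$. Therefore
\[
\sum_{j\le n}|A_j-q^{-j}|=o(1).
\]
Monotonicity also gives $jA_j\le2\sum_{i\ge j/2}A_i\le2^{2-j/2}+o(1)$. So $j|A_j-q^{-j}|$ is at most $j\cdot o(1)$, and also at most $2^{2-j/2}+j2^{-j}+o(1)$. It is therefore $o(1)$ uniformly in $j$. The $j$th coefficient of $V-\overline V_\alpha$ is $A_j-(1-\alpha)q^{-j}$, so $V$ is $\alpha$-regular.
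\end{proof}

\subsection{Proof of Theorem~\ref{thm:digits} and Corollary~\ref{cor:asym}}

\begin{proof}
Let $L$, $V$ and $\alpha$ be as in Proposition~\ref{prop:stable}. The function $xe^{-x}$ has its unique maximum at $x=1$. So~\eqref{eq:a1} and~\eqref{eq:lower} give
\begin{equation}\label{eq:omega}
\omega n=1+o(1)\qquad\text{and}\qquad\frac{S_n(q)}{q^n}=\frac{\lambda+o(1)}{en}.
\end{equation}
By~\eqref{eq:a3}, the series $(1-z)/(1-L)^2=(1-z)^{-1}V^{-2}$ has positive coefficients in degrees $2\le m<n/2$. Its coefficient of $z$ is $\ell_1-r_1\ge0$. So Lemma~\ref{lem:trunc}(b) gives $\deg L\le n/2$.

\emph{Carrying.} By~\eqref{eq:a2} and~\eqref{eq:omega}, any $\alpha$-regular $V_1$ and $V_2$ satisfy
\begin{equation}\label{eq:neg}
-[z^m](V_1V_2)^{-1}\ge\frac{\lambda^2/e-o(1)}n\qquad(n/2\le m\le n).
\end{equation}
If moreover $V_1-V_2$ is a polynomial of degree at most $n/2$ with nonnegative coefficients, then
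\begin{equation}\label{eq:carry}
\nu(V_2)-\nu(V_1)=-[z^n]\frac{V_1-V_2}{V_1V_2}\ge0.
\end{equation}
Each $v_j$ is a multiple of $q^{-j}$ and is at least $\alpha$, with equality for $j\ge\deg L$. So~\eqref{eq:carry} applies to $V_1=V$ and $V_2=V_\alpha$. Hence $\nu(V_\alpha)=S_n(q)/q^n$, and a digit polynomial attains the maximum.

\emph{Rounding.} Let $d\le n/2$ be least such that $q^d\alpha$ is an integer. Suppose that $d>D$, so that $h=q^{1-d}\le n^{-2}$. Let $\alpha^-<\alpha<\alpha^+$ be the adjacent multiples of $h$, and write $\alpha^+=\alpha+\mu h$ with $0<\mu<1$. Put
\[
\Delta^+=\frac{\mu hz^d}{1-z},\qquad\Delta^-=-\frac{hz^{d-1}(1-\mu z)}{1-z}.
\]
Both series have norm $O(1/n)$, so $V_\alpha+\Delta^\pm$ are $\alpha$-regular. We have $V_\alpha+\Delta^+=V_{\alpha^+}$. The series $V_\alpha+\Delta^-$ has coefficients $\alpha^-$ from degree $d-1$ on, and in lower degrees its coefficients are at least those of $V_{\alpha^-}$. So $\nu(V_\alpha+\Delta^-)\le\nu(V_{\alpha^-})$ by~\eqref{eq:carry}. As $V_{\alpha^\pm}$ come from digit polynomials, it follows that
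\begin{equation}\label{eq:nogain}
\nu(V_\alpha+\Delta^\pm)\le\nu(V_\alpha).
\end{equation}

On the other hand, for $\Delta=\Delta^\pm$ we have the identity
\[
\nu(V_\alpha+\Delta)-\nu(V_\alpha)=[z^n]\frac\Delta{V_\alpha^2}-[z^n]\frac{\Delta^2}{V_\alpha^2(V_\alpha+\Delta)}.
\]
Average the two identities with weight $1-\mu$ for $\Delta^+$ and weight $\mu$ for $\Delta^-$. Since $(1-\mu)\Delta^++\mu\Delta^-=-\mu hz^{d-1}$, the first terms contribute at least $\mu h(\lambda^2/e-o(1))/n$ by~\eqref{eq:neg}.

For the second terms, put $x=\omega(n-2d)$ and $\chi=x(1-x/2)e^{-x}$. We have $\chi\le1/4$, because $e^x\ge1+x+x^2/2\ge4x-2x^2$. By~\eqref{eq:a4} and~\eqref{eq:omega}, the quantity subtracted is
\[
(1-\mu)\mu^2h^2n\bigl(\lambda^3\chi+o(1)\bigr)+\mu h^2n\bigl((1-\mu)^2\lambda^3\chi+o(1)\bigr)\le\mu h^2n\Bigl(\frac{\lambda^2}4+o(1)\Bigr).
\]
Since $hn\le1/n$ and $1/e>1/4$, the average is positive. This contradicts~\eqref{eq:nogain}. Hence $d\le D$.

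This proves Theorem~\ref{thm:digits} for $q\le n$ and large $n$, and~\eqref{eq:omega} is Corollary~\ref{cor:asym} in that range. For $n-1\le q<n^2$ we have $D\ge2$, so Theorem~\ref{thm:digits} follows from Theorem~\ref{thm:formula}. For $q\ge n^2$ it follows from Theorem~\ref{thm:threshold}. Finally, for $q>n$, Lemmas~\ref{lem:quad} and~\ref{lem:round} at $\theta=(n-1)q/n$ give $S_n(q)\ge(1-O(1/n))c_nq^n$. Together with~\eqref{eq:lev}, this proves the corollary.
\end{proof}

\section{Conclusion}

We have determined when a Blackburn code is maximum, for every length and every alphabet size. For $n\ge5$, the last exception is $q=(n-1)(\lfloor n/2\rfloor-1)-1$. For $q\ge n-1$, one further parameter suffices to describe a maximum code, and for large $n$, a short string of base-$q$ digits suffices for every $q$. Our results leave the value of $S_n(q)$ undetermined for the finitely many pairs with $n<n_0$ and $q\le n-2$, although they show that $S_n(q)>B_n(q)$ there. It remains open whether Theorem~\ref{thm:digits} holds for these pairs too.

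\end{document}
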